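\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{enumerate}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Critical Chern scalar curvatures]{The critical case of the prescribed Chern scalar curvature problem with negative Gauduchon degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the critical parameter $\lambda^*$ for prescribing the Chern scalar curvature $g_0+\lambda$ on a compact Hermitian manifold of complex dimension $n$ and negative Gauduchon degree, with no balanced assumption. If $n\leq4$, the function $g_0+\lambda^*$ is always realized. If $n\geq5$, this fails in every conformal class, for an open set of functions $g_0$. In all dimensions there is a unique weak solution at $\lambda^*$, and its singular set has finite $(2n-10)$-dimensional Hausdorff measure, which is optimal. We also prove a variational formula for $\lambda^*$. For $n\leq4$ it gives a necessary and sufficient condition for a function to be a Chern scalar curvature in the conformal class.
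\end{abstract}
\keywords{Prescribed Chern scalar curvature; Gauduchon degree; extremal solution; partial regularity.}
\maketitle

\section{Introduction}
Let $(M^n,\omega)$ be a compact connected Hermitian manifold of complex dimension $n\geq2$. Its Lee form $\theta$ is defined by $d\omega^{n-1}=\theta\wedge\omega^{n-1}$. The metric is called balanced when $\theta=0$ and Gauduchon when $d^*\theta=0$. By \cite{Gau1}, the conformal class $\{\omega\}$ contains exactly one Gauduchon metric $\eta$ of volume $1$. We write $s_0=S^{Ch}(\eta)$ for its Chern scalar curvature. The Gauduchon degree of the class is $\Gamma(\{\omega\})=\int_Ms_0\,d\mu_\eta$.

The metric $e^{\frac2nu}\eta$ has Chern scalar curvature $g$ exactly when
\begin{align}\label{eq}
-\Delta^{Ch}_\eta u+s_0=ge^{\frac2nu},
\end{align}
where $\Delta^{Ch}_\eta$ is the Chern Laplacian. The prescribed Chern scalar curvature problem asks for the set $PC(\omega)$ of those $g\in C^\infty(M)$ for which \eqref{eq} has a smooth solution.

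Suppose that $\Gamma(\{\omega\})<0$. Angella-Calamai-Spotti \cite{ACS} showed that $PC(\omega)$ contains the negative constants. It also contains every $g\leq0$ with $g\not\equiv0$ (see \cite[Theorem 2.5]{Fus}), and Yu \cite{Yu1,Yu2} obtained these solutions as limits of a flow. To treat sign-changing functions, fix a nonconstant $g_0\in C^\infty(M)$ with $\max_Mg_0=0$ and put
\begin{align*}
\lambda^*=\lambda^*(g_0)=\sup\{\lambda:g_0+\lambda\in PC(\omega)\}.
\end{align*}
Yu \cite{Yu1} proved that $0<\lambda^*\leq-\min_Mg_0$ and that $g_0+\lambda\in PC(\omega)$ for $0<\lambda<\lambda^*$. Extending work of Ding-Liu \cite{DL} on Riemann surfaces, he also proved that $g_0+\lambda^*\in PC(\omega)$ when $n=2$ and $\{\omega\}$ contains a balanced metric, and he left the general case open. In \cite[Theorem 1.6]{Yu2} he returned to this question in higher dimensions, still for classes containing a balanced metric, and gave a K\"ahler counterexample for each $n\geq5$.

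Our first theorem answers the question for every conformal class.

\begin{theorem}\label{thmA}
Let $(M^n,\omega)$ be a compact Hermitian manifold with $n\geq2$ and $\Gamma(\{\omega\})<0$.
\begin{enumerate}
\item If $n\leq4$, then for every $g_0$ as above, $g_0+\lambda^*$ is the Chern scalar curvature of exactly one metric in $\{\omega\}$.
\item If $n\geq5$, there is a $g_0$ such that $\tilde g_0+\lambda^*(\tilde g_0)\notin PC(\omega)$ for every smooth $\tilde g_0$ with $\max_M\tilde g_0=0$ that is sufficiently close to $g_0$ in $C^2(M)$.
\end{enumerate}
\end{theorem}

Thus for $n\geq5$ no hypothesis on the manifold, and no genericity hypothesis on $g_0$, can restore existence. A singular metric nevertheless exists. We call $u\in W^{1,2}(M)$ a weak solution of \eqref{eq} if $e^{\frac2nu}\in L^1(M)$ and \eqref{eq} holds in the sense of distributions.

\begin{theorem}\label{thmB}
Let $(M^n,\omega)$ be as in Theorem \ref{thmA}, and let $g=g_0+\lambda$.
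\begin{enumerate}
\item Equation \eqref{eq} has no weak solution for $\lambda>\lambda^*$, and exactly one weak solution $u^*$ for $\lambda=\lambda^*$.
\item Let $\Sigma$ be the closed set of points near which $u^*$ is unbounded. Then $u^*$ is smooth on $M\setminus\Sigma$. If $n\leq4$, then $\Sigma=\emptyset$. If $n\geq5$, then
\[\mathcal H^{2n-10}(\Sigma)<\infty.\]
\item Every closed embedded submanifold of $M$ of real codimension $k\geq10$ is the set $\Sigma$ for some $g_0$.
\end{enumerate}
\end{theorem}

In particular, for $n=5$ the nonempty singular sets are precisely the nonempty finite subsets of $M$.

Finally we determine $\lambda^*$. Let $\mathcal A$ be the set of $a\in C^\infty(M)$ such that
\begin{align}\label{adm}
\int_MS^{Ch}(e^a\eta)\,e^a\varphi^2d\mu_\eta\leq2n\int_M|\nabla\varphi|_\eta^2\,d\mu_\eta\qquad\text{for all }\varphi\in C^\infty(M).
\end{align}

\begin{theorem}\label{thmC}
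Let $(M^n,\omega)$ be as in Theorem \ref{thmA}. Then
\begin{align}\label{formula}
\lambda^*=\inf_{a\in\mathcal A}\frac{-\int_Mg_0e^ad\mu_\eta}{\int_Me^ad\mu_\eta},
\end{align}
and $g_0+\lambda^*\in PC(\omega)$ if and only if the infimum is attained.
\end{theorem}

\begin{corollary}\label{cor}
Let $2\leq n\leq4$ and $\Gamma(\{\omega\})<0$. A smooth function $g$ belongs to $PC(\omega)$ if and only if $g\not\equiv0$ and $\int_Mge^ad\mu_\eta\leq0$ for all $a\in\mathcal A$. In particular, $PC(\omega)\cup\{0\}$ is a closed convex cone in $C^\infty(M)$.
\end{corollary}

\begin{remark}
We claim no novelty for existence in the balanced case of Theorem \ref{thmA} (1), or for the existence of some counterexample in each dimension $n\geq5$; for these see \cite{Yu1,Yu2}. The new points of Theorem \ref{thmA} are that the balanced hypothesis, which makes \eqref{eq} variational, is removed, and that the failure occurs in every conformal class and is stable under perturbation.
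\end{remark}

\begin{remark}
Several ideas come from the Gelfand problem $-\Delta u=\lambda e^u$ in $\mathbb R^m$. Exponential test functions, and the resulting bound $m\leq9$, go back to Crandall-Rabinowitz \cite{CR}. Cowan-Ghoussoub \cite{CG} handled a drift term by a Hardy inequality, as we do in Lemma \ref{basic}. Theorem \ref{thmB} (1) is the analogue of results of Brezis-Cazenave-Martel-Ramiandrisoa \cite{BCMR} and Martel \cite{Mar}, and Lemma \ref{recog} is the analogue of a criterion of Brezis-V\'azquez \cite{BV}. Wang \cite{Wan} used $\varepsilon$-regularity to show that singular sets of stable solutions have dimension at most $m-10$; see \cite{FF} for general nonlinearities. Here the borderline estimate \eqref{tail} gives finite measure as well. D\'avila-Dupaigne \cite{DD} showed that singular extremal solutions persist under perturbations of the ball for $m\geq11$.

When $g$ changes sign, $ge^u$ is not convex in $u$. We use instead that the curvature is a concave function of $e^{-u}$, a substitution already used by Kazdan-Warner \cite{KW}.
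\end{remark}

\section{Preliminaries}
Put $m=2n$. Gradients, distances, balls and integrals are taken with respect to $\eta$, and we omit $d\mu_\eta$. By \cite{Gau2},
\begin{align*}
L:=\Delta^{Ch}_\eta=\Delta+b\cdot\nabla,\qquad\operatorname{div}b=0,
\end{align*}
where $\Delta=\operatorname{div}\nabla$ and $-b$ is dual to the Lee form of $\eta$. Hence $\int_Mb\cdot\nabla v=0$ for all $v$, and $Lv=h$ is solvable if and only if $\int_Mh=0$.

From now on we use $\frac2nu+\log\frac2n$ as the unknown and call it $u$ again. With $s=\frac2ns_0$, equation \eqref{eq} becomes
\begin{align}\label{main}
S(u):=e^{-u}(-Lu+s)=g.
\end{align}
Set $\bar s=\int_Ms<0$, and fix $f\in C^\infty(M)$ with $-Lf+s=\bar s$. We write
\begin{align*}
\cL_u=-L-S(u)e^u,\qquad Q_a(\varphi)=\int_M\left(4|\nabla\varphi|^2-(s-La)\varphi^2\right).
\end{align*}
The derivative of $S$ at $u$ is $e^{-u}\cL_u$, and \eqref{adm} says that $Q_a\geq0$.

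\begin{lemma}
For smooth functions $u,v,a$ we have
\begin{align}
&\cL_u(1-e^{u-v})=(S(v)-S(u))e^u+e^{u-v}|\nabla(u-v)|^2,\label{id1}\\
&\int_MS(u)e^a=-Q_a\big(e^{(a-u)/2}\big).\label{id2}
\end{align}
\end{lemma}
\begin{proof}
The first identity follows from $Le^{u-v}=e^{u-v}(L(u-v)+|\nabla(u-v)|^2)$ and $L(u-v)=S(v)e^v-S(u)e^u$. For the second, put $\varphi=e^{(a-u)/2}$. Then $S(u)e^a=(s-La)\varphi^2+2\varphi^2L\log\varphi$, and $\int_M2\varphi^2L\log\varphi=-4\int_M|\nabla\varphi|^2$.
\end{proof}

We recall a standard consequence of the Krein-Rutman theorem and the maximum principle.

\begin{lemma}\label{KR}
Let $V\in C^\infty(M)$ and $\cL=-L-V$. There are $\kappa\in\mathbb R$ and positive smooth functions $\phi,\chi$ with $\cL\phi=\kappa\phi$ and $\cL^*\chi=\kappa\chi$. If $\cL\zeta>0$ for some smooth $\zeta>0$, then $\cL$ and $\cL^*$ are invertible, and their inverses preserve both nonnegativity and positivity.
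\end{lemma}

Let $g\in L^\infty(M)$. A \emph{weak supersolution for $g$} is a function $u\in W^{1,2}(M)$ with $e^u\in L^1(M)$ such that
\begin{align}\label{weak}
\int_M\left(\nabla u\cdot\nabla\varphi-\varphi\,b\cdot\nabla u+s\varphi\right)\geq\int_Mge^u\varphi
\end{align}
for all smooth $\varphi\geq0$. By approximation, \eqref{weak} then holds for all nonnegative $\varphi\in W^{1,2}\cap L^\infty$.

\begin{lemma}\label{add}
Let $u_1,u_2$ be weak supersolutions for $g_1,g_2$. Then $u=-\log(e^{-u_1}+e^{-u_2})$ is a weak supersolution for $g_1+g_2+H$ whenever $H\in L^\infty(M)$ and
\begin{align*}
H\leq\frac{|\nabla(u_1-u_2)|^2}{e^{u_1}+e^{u_2}}.
\end{align*}
\end{lemma}
\begin{proof}
Clearly $u\in W^{1,2}$ and $u\leq\min\{u_1,u_2\}$. Put $p_i=e^{u-u_i}$. Then
\begin{align*}
p_1+p_2=1,\qquad\nabla u=p_1\nabla u_1+p_2\nabla u_2,\qquad\nabla p_2=-\nabla p_1=p_1p_2\nabla(u_1-u_2).
\end{align*}
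Test the inequality for $u_i$ with $p_i\varphi$ and add. This gives
\begin{align*}
\int_M\left(\nabla u\cdot\nabla\varphi-\varphi\,b\cdot\nabla u+s\varphi\right)\geq\int_M\left((g_1+g_2)e^u+p_1p_2|\nabla(u_1-u_2)|^2\right)\varphi.
\end{align*}
It remains to note that $p_1p_2=e^u/(e^{u_1}+e^{u_2})$.
\end{proof}

\begin{lemma}\label{super}
Let $g\in C^\infty(M)$ have a weak supersolution $\bar u$.
\begin{enumerate}
\item If $\bar u$ is bounded above, then \eqref{main} has a smooth solution $u\leq\bar u$.
\item In any case, $g-\varepsilon\in PC(\omega)$ for every $\varepsilon>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $-L\bar u\geq-C$, so $\bar u$ is bounded below by \cite[Theorem 8.17]{GT}. For large $t$ we have $f-t\leq\bar u$ and $S(f-t)=\bar se^{t-f}\leq g$. Take $A$ large, put $v_0=f-t$, and solve $(-L+A)v_{j+1}=ge^{v_j}-s+Av_j$. By the weak maximum principle, $v_j\leq v_{j+1}\leq\bar u$. By elliptic estimates, the limit is a smooth solution.

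(2) A large constant $T$ satisfies $S(T)=se^{-T}\geq-\varepsilon$. By Lemma \ref{add}, the function $-\log(e^{-\bar u}+e^{-T})\leq T$ is a weak supersolution for $g-\varepsilon$. Now apply (1).
\end{proof}

\section{The weak solution at the critical parameter}
In this section we prove Theorem \ref{thmB} (1). Write $g_\lambda=g_0+\lambda$ and $g_*=g_0+\lambda^*$. Constants may depend on $(M,\eta)$ and $g_0$, but never on $\lambda\in[0,\lambda^*)$.

\begin{lemma}\label{minimal}
For each $\lambda<\lambda^*$ there is a smooth solution $u_\lambda$ of $S(u_\lambda)=g_\lambda$ such that $\cL_{u_\lambda}\zeta>0$ for some smooth $\zeta>0$. The functions $u_\lambda$ are nondecreasing in $\lambda$.
\end{lemma}
\begin{proof}
Choose $\lambda'>\lambda$ and a smooth $v$ with $S(v)=g_{\lambda'}$. Lemma \ref{super} gives a solution $u_\lambda\leq v$. By \eqref{id1}, the function $\zeta=1-e^{u_\lambda-v}\geq0$ satisfies $\cL_{u_\lambda}\zeta>0$. It has no zero, since at a zero we would have $\cL_{u_\lambda}\zeta\leq0$.

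If $w$ is any smooth function with $S(w)\geq g_\lambda$, then \eqref{id1} and Lemma \ref{KR} give $1-e^{u_\lambda-w}\geq0$, that is, $u_\lambda\leq w$. This proves the monotonicity.
\end{proof}

The estimates of the next lemma do not involve $g_\lambda$, so its sign plays no role.

\begin{lemma}\label{basic}
Let $y=e^{u_\lambda}$. For $0<\alpha<2$, $t>0$ and $\xi\in C^\infty(M)$ we have
\begin{align}
\int_M|\nabla y^\alpha|^2&\leq\frac{C_0\alpha}{2-\alpha}\int_My^{2\alpha},\label{power}\\
\int_{\{y>t\}}|\nabla y|^2&\leq\frac{C_0}{t^2}\int_My^4,\label{tail}\\
\int_M\xi^2|\nabla y|^2&\leq C\int_M(\xi^2+|\nabla\xi|^2)y^2,\label{cacc}
\end{align}
where $C_0=\max_M(\frac14|b|^2+|s|)$.
\end{lemma}
\begin{proof}
Write $u=u_\lambda$ and $X=\nabla\log\zeta$, with $\zeta$ as in Lemma \ref{minimal}. Then
\begin{align*}
-Lu+s\leq-\frac{L\zeta}{\zeta}=-\operatorname{div}X-|X|^2-b\cdot X.
\end{align*}
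For any Lipschitz function $\psi$ it follows that
\begin{align*}
\int_M(-Lu+s)\psi^2&\leq\int_M\left(2\psi X\cdot\left(\nabla\psi-\tfrac12\psi b\right)-|\psi X|^2\right)\\
&\leq\int_M\left|\nabla\psi-\tfrac12\psi b\right|^2=\int_M\left(|\nabla\psi|^2+\tfrac14|b|^2\psi^2\right).
\end{align*}
Integrating by parts on the left, we obtain
\begin{align}\label{key}
\int_M\left(2\psi\nabla\psi\cdot\nabla u-|\nabla\psi|^2\right)\leq\int_M\psi^2\,b\cdot\nabla u+C_0\int_M\psi^2.
\end{align}
If $\psi$ is a function of $u$, the first integral on the right vanishes because $\operatorname{div}b=0$.

The choice $\psi=y^\alpha$ gives \eqref{power}. For $\psi=y\min\{y,t\}$, the integrand on the left is $0$ on $\{y<t\}$ and $t^2|\nabla y|^2$ on $\{y>t\}$. This gives \eqref{tail}. For $\psi=\xi y$, the integrand on the left is $\xi^2|\nabla y|^2-y^2|\nabla\xi|^2$, and $\int_M\psi^2b\cdot\nabla u=-\int_My^2\xi\,b\cdot\nabla\xi$. This gives \eqref{cacc}.
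\end{proof}

\begin{lemma}\label{L4}
We have $\int_Me^{4u_\lambda}\leq C$.
\end{lemma}
\begin{proof}
Since $Q_f\geq0$, identity \eqref{id2} gives $\int_Mg_\lambda e^f\leq0$, and hence $\int_Mg_*e^f\leq0$. As $g_*$ is nonconstant, it is negative somewhere. Choose $c>0$ and a smooth $0\leq\xi\leq1$ that is supported in $\{g_*<-c\}$ and equals $1$ on a ball $D$. Let $y=e^{u_\lambda}$. At a maximum point of $\xi^2y$,
\begin{align*}
0\geq L(u_\lambda+2\log\xi)\geq cy-C\xi^{-2}.
\end{align*}
Thus $y\leq C$ on $D$.

Apply the Poincar\'e inequality $\int_Mv^2\leq C_D(\int_M|\nabla v|^2+\int_Dv^2)$ to $v=y^{\alpha_0}$, where $\alpha_0\in(0,1)$ is so small that $C_DC_0\alpha_0/(2-\alpha_0)\leq\frac12$. By \eqref{power} we get $\int_My^{2\alpha_0}\leq C$.

Now take $\alpha=2(m-2)/m\in[1,2)$. The Sobolev inequality for $y^\alpha$, estimate \eqref{power} and H\"older's inequality give
\begin{align*}
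\|y\|_{L^4}\leq C\|y\|_{L^{2\alpha}}\leq C\|y\|_{L^4}^{1-\vartheta}\|y\|_{L^{2\alpha_0}}^{\vartheta}
\end{align*}
for some $\vartheta\in(0,1)$. The lemma follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thmB} (1)}]
Nonexistence for $\lambda>\lambda^*$ follows from Lemma \ref{super} (2). By Lemma \ref{L4} and \eqref{power}, the functions $e^{u_\lambda}$ are bounded in $W^{1,2}$. Since $u_\lambda\geq u_0$, so are the $u_\lambda$. Therefore the increasing limit $u^*=\lim_{\lambda\uparrow\lambda^*}u_\lambda$ is a weak solution for $g_*$.

Let $u$ be another weak solution for $g_*$, and suppose that $u-u^*$ is not constant. By Lemma \ref{add} there are $c>0$ and a set $E$ of measure $|E|>0$ such that $2g_*+c\mathbf 1_E$ has a weak supersolution $v_1$. Put $A=(1-\bar s)/|E|$ and solve
\begin{align*}
-Lv_2+s=1-A\mathbf 1_E.
\end{align*}
The function $v_2$ lies in every $W^{2,p}$, so it is bounded. For large $T$ there is $c'>0$ such that $e^{-T-v_2}(1-A\mathbf 1_E)\geq2c'-c\mathbf 1_E$. Thus $v_2+T$ is a weak supersolution for $2c'-c\mathbf 1_E$.

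Applying Lemma \ref{add} to $v_1$ and $v_2+T$, we get a weak supersolution for $2g_*+2c'$ that is bounded above. After adding $\log2$, it is a weak supersolution for $g_*+c'$. By Lemma \ref{super}, $g_*+c'\in PC(\omega)$, which contradicts the definition of $\lambda^*$.

So $u-u^*$ is constant. The constant is $0$, because $\int_Mg_*e^u=\int_Mg_*e^{u^*}=\bar s\neq0$.
\end{proof}

By uniqueness and elliptic regularity, $g_*\in PC(\omega)$ if and only if $u^*$ is bounded.

\section{The singular set and existence in dimension at most four}
In this section we prove Theorem \ref{thmB} (2) and Theorem \ref{thmA} (1). For $y=e^{u_\lambda}$ put
\begin{align*}
E(x,r)=r^{4-m}\int_{B_r(x)}y^2.
\end{align*}
Since $y\geq\min_Me^{u_0}>0$, we have
\begin{align}\label{sub}
-Ly=y\left(g_\lambda y-s-|\nabla u_\lambda|^2\right)\leq Cy^2.
\end{align}

\begin{lemma}\label{decay}
There are $\tau\in(0,\frac14)$ and $\varepsilon_1,\bar r>0$ such that $E(x,\tau r)\leq E(x,r)$ whenever $r\leq\bar r$ and $E(x,r)\leq\varepsilon_1$.
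\end{lemma}
\begin{proof}
We fix $\tau$ below. If the lemma fails for this $\tau$, there are counterexamples $y_j,x_j,r_j$ with $r_j\to0$ and $E_j:=E(x_j,r_j)\to0$. On the unit ball of $\mathbb R^m$ set
\begin{align*}
z_j(X)=E_j^{-1/2}r_j^2\,y_j(\exp_{x_j}(r_jX)).
\end{align*}
The rescaled metrics converge smoothly to the Euclidean one, and the rescaled operators $L_j$ converge to the Euclidean Laplacian. We have $\int_{B_1}z_j^2=1$, and \eqref{cacc} bounds $z_j$ in $W^{1,2}(B_{1/2})$. By \eqref{sub}, $-L_jz_j\leq CE_j^{1/2}z_j^2$, and the right side tends to $0$ in $L^1$.

A subsequence therefore converges in $L^2(B_{1/2})$ to a subharmonic function $z\geq0$ with $\int z^2\leq1$. By the mean value inequality,
\begin{align*}
\lim_j\frac{E(x_j,\tau r_j)}{E_j}=\tau^{4-m}\int_{B_\tau}z^2\leq C(m)\tau^4.
\end{align*}
This is a contradiction if $C(m)\tau^4<1$.
\end{proof}

\begin{lemma}\label{epsreg}
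There is $\varepsilon_0>0$ such that, if $2r\leq\bar r$ and $E(x,2r)\leq\varepsilon_0$, then $y\leq16r^{-2}$ on $B_{r/2}(x)$.
\end{lemma}
\begin{proof}
For $x'\in B_r(x)$ we have $E(x',r)\leq2^{m-4}\varepsilon_0$. If $\varepsilon_0$ is small, iterating Lemma \ref{decay} gives
\begin{align}\label{small}
E(x',\rho)\leq(2/\tau)^{m-4}\varepsilon_0\qquad\text{for all }0<\rho\leq r.
\end{align}
Let $x'$ maximize $(r-\operatorname{dist}(x,\cdot))^2y$ on $B_r(x)$. It suffices to show that the maximum is at most $4$.

If it is not, then $\rho=y(x')^{-1/2}$ is less than $\frac12(r-\operatorname{dist}(x,x'))$, and so $y\leq4\rho^{-2}$ on $B_\rho(x')$. By \eqref{sub}, $-Ly\leq C\rho^{-2}y$ on this ball. The local maximum principle \cite[Theorem 8.17]{GT} gives $1=\rho^4y(x')^2\leq CE(x',\rho)$. For small $\varepsilon_0$ this contradicts \eqref{small}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thmB} (2) and Theorem \ref{thmA} (1)}]
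Elliptic regularity shows that $u^*$ is smooth outside $\Sigma$. From now on let $y=e^{u^*}$. Since $u_\lambda\uparrow u^*$, Lemma \ref{epsreg} gives $c_1>0$ such that
\begin{align}\label{lower}
\left(\frac1{|B_r(x)|}\int_{B_r(x)}y^2\right)^{1/2}\geq2c_1r^{-2}\qquad\text{for }x\in\Sigma,\ r\leq\bar r.
\end{align}
Fix $R\leq\bar r$ and a large integer $N$. Put $r_j=2^{-j}R$, $t=c_1r_N^{-2}$ and $h=(y-t)^+$. By \eqref{tail}, Lemma \ref{L4} and weak lower semicontinuity,
\begin{align}\label{tail2}
\int_M|\nabla h|^2\leq C_1t^{-2},
\end{align}
where $C_1$ is independent of $R$ and $N$. We take $N$ so large that the mean of $y$ over every ball of radius $R$ is at most $t/2$.

Let $x\in\Sigma$, and set
\begin{align*}
D_j=\left(r_j^{2-m}\int_{B_{r_j}(x)}|\nabla h|^2\right)^{1/2}.
\end{align*}
By \eqref{lower} and $y\leq h+t$, the root mean square of $h$ over $B_{r_N}(x)$ is at least $t$. By the Poincar\'e inequality, it exceeds the mean of $h$ over that ball by at most $CD_N$. Likewise, the means of $h$ over $B_{r_j}(x)$ and $B_{r_{j+1}}(x)$ differ by at most $CD_j$. Summing, we find
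\begin{align*}
\frac t2\leq C_2\sum_{j=0}^ND_j.
\end{align*}
On the other hand, $\sum_{j=0}^Nr_j^{-4}\leq2t^2/c_1^2$. Hence $D_j\geq\delta t^{-1}r_j^{-4}$ for some $j\leq N$, where $\delta=c_1^2/(4C_2)$. In other words, each $x\in\Sigma$ has a radius $r(x)\leq R$ with
\begin{align*}
r(x)^{m-10}\leq\delta^{-2}t^2\int_{B_{r(x)}(x)}|\nabla h|^2.
\end{align*}
By Vitali's lemma there are disjoint balls $B_{r(x_i)}(x_i)$ such that the balls $B_{5r(x_i)}(x_i)$ cover $\Sigma$. By \eqref{tail2},
\begin{align*}
\sum_ir(x_i)^{m-10}\leq C_1\delta^{-2}.
\end{align*}
Now let $R\to0$. If $m\geq10$, we obtain $\mathcal H^{m-10}(\Sigma)<\infty$. If $m<10$, each term is at least $R^{m-10}\to\infty$, so $\Sigma=\emptyset$. In that case $u^*$ is a smooth solution, and it is unique by Theorem \ref{thmB} (1).
\end{proof}

\section{Nonexistence in dimension at least five}
In this section we prove Theorem \ref{thmB} (3) and Theorem \ref{thmA} (2). Let $Y\subset M$ be a nonempty closed embedded submanifold of codimension $k\geq10$. Put $d=\operatorname{dist}(\cdot,Y)$ and $\sigma=1/m$.

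\begin{lemma}\label{recog}
Let $g\in C^\infty(M)$ be nonconstant. Let $u\in C^\infty(M\setminus Y)$ satisfy $S(u)=g$ on $M\setminus Y$, with $u+2\log d$ and $d|\nabla u|$ bounded. Suppose that some $\phi\in C^\infty(M\setminus Y)$ satisfies $\cL_u\phi>0$ and $\phi\geq cd^{-4}$, where $c>0$. Then:
\begin{enumerate}
\item If $\zeta\in C^2(M\setminus Y)$, $\cL_u\zeta\geq0$ and $\zeta=o(d^{-4})$ near $Y$, then $\zeta\geq0$.
\item For $g_0=g-\max_Mg$ we have $g_0+\lambda^*=g$, $u^*=u$ and $\Sigma=Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Otherwise $\zeta/\phi$ attains a negative minimum $-c'$ in $M\setminus Y$. At that point the function $\zeta+c'\phi\geq0$ vanishes, so $\cL_u(\zeta+c'\phi)\leq0$ there. This is impossible.

(2) Cutting off test functions in $\{d<\varepsilon\}$ produces errors of order $\varepsilon^{k-2}$. So $u$ is a weak solution on $M$, and $\max_Mg\leq\lambda^*$. Suppose that $S(v)=g$ for some $v\in C^\infty(M)$. By \eqref{id1}, part (1) applies to $\zeta=1-e^{u-v}=O(d^{-2})$. It gives $u\leq v$, although $u$ is unbounded above. Thus $g\notin PC(\omega)$, and $\max_Mg=\lambda^*$. By uniqueness, $u=u^*$.
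\end{proof}

The following construction uses only that $d^2$ is smooth near $Y$ and that $|\nabla d^2|^2=4d^2$.

\begin{lemma}\label{model}
There are $g,u,\phi$ as in Lemma \ref{recog} such that $g>0$ on $Y$ and $\cL_u\phi\geq cd^{\sigma-6}$ on $M\setminus Y$. Near $Y$, the function $u+2\log d$ is smooth, $d^2ge^u$ is smooth and equals $2(k-2)$ on $Y$, and $\phi=1+\varepsilon(d^{-4}-d^{\sigma-4})$ for some $\varepsilon>0$.
\end{lemma}
\begin{proof}
In a tubular neighbourhood $\{d\leq r_0\}$ we have $Ld=\frac{k-1}d+O(1)$. Let $\beta$ be smooth and nonincreasing, with $\beta=1$ on $[0,1]$ and $\beta=0$ on $[2,\infty)$. For $\rho<r_0/2$ define
\begin{align*}
u=f+U(d),\qquad U(r)=\int_r^\infty\frac{2\beta(t/\rho)}t\,dt,\qquad g=S(u).
\end{align*}
On $\{d\leq\rho\}$ we have $U(d)=c_\rho-\log d^2$ for a constant $c_\rho$, and hence
\begin{align*}
g=e^{-f-c_\rho}\left(L(d^2)-4+\bar sd^2\right).
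\end{align*}
So $g$ is smooth on $M$. The last factor is $d^2ge^u$, and it equals $2(k-2)$ on $Y$. On $\{d\geq2\rho\}$ we have $g=\bar se^{-f}<0$. Since $\beta'\leq0$,
\begin{align}\label{V}
ge^u=\bar s-U''(d)-U'(d)Ld\leq\bar s+\beta(d/\rho)W,\qquad W=\frac{2(k-2)}{d^2}+\frac Cd,
\end{align}
with $C$ independent of $\rho$.

Let $\psi=d^{-4}-d^{\sigma-4}$ and $\Pi(\gamma)=\gamma(k-2-\gamma)-2(k-2)$. Then
\begin{align*}
(-L-W)\psi=\Pi(4)d^{-6}-\Pi(4-\sigma)d^{\sigma-6}+O(d^{-5}).
\end{align*}
If $k>10$, then $\Pi(4)=2(k-10)>0$. If $k=10$, then $\Pi(4)=0$ and $\Pi(4-\sigma)=-\sigma^2$. In both cases we may shrink $r_0$, independently of $\rho$, so that $\psi>0$ and $(-L-W)\psi\geq c_0d^{\sigma-6}$ on $\{0<d\leq r_0\}$, with $c_0>0$.

Extend $\psi$ to a smooth nonnegative function on $M\setminus Y$, and put $\phi=1+\varepsilon\psi$. On $\{d\geq r_0\}$ we have $\cL_u=-L+|\bar s|$. So we can fix $\varepsilon>0$, independently of $\rho$, such that $\cL_u\phi\geq|\bar s|/2$ there. On $\{0<d\leq r_0\}$, inequality \eqref{V} gives
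\begin{align*}
\cL_u\phi\geq|\bar s|-\beta(d/\rho)W+\varepsilon c_0d^{\sigma-6}.
\end{align*}
Finally choose $\rho$ so small that $W\leq\frac12\varepsilon c_0d^{\sigma-6}$ on $\{d\leq2\rho\}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thmB} (3)}]
Combine Lemmas \ref{recog} and \ref{model}.
\end{proof}

We now perturb this example. Let $m\geq10$ and $Y=\{p\}$, and take $g,u,\phi$ from Lemma \ref{model}. Let $\varrho$ be a positive smooth function on $M\setminus\{p\}$ that equals $d$ near $p$. The metric $\varrho^{-2}\eta$ has an asymptotically cylindrical end. Fix $\ell>m$ and define
\begin{align*}
W^j_\gamma=\varrho^\gamma\,W^{j,\ell}(M\setminus\{p\},\varrho^{-2}\eta).
\end{align*}
By the Sobolev embedding, $|v|+\varrho|\nabla v|\leq C\varrho^\gamma\|v\|_{W^2_\gamma}$.

\begin{lemma}\label{index}
The operator $\cL_u:W^2_\sigma\to W^0_{\sigma-2}$ is Fredholm of index $-(m+1)$.
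\end{lemma}
\begin{proof}
The term $b\cdot\nabla$ is a compact perturbation, so we consider the formally self-adjoint operator $P=-\Delta-ge^u$. At $p$ it is asymptotic to $-\Delta_{\mathbb R^m}-2(m-2)|x|^{-2}$. Its indicial roots are the solutions $\gamma$ of
\begin{align*}
\gamma(\gamma+m-2)=j(j+m-2)-2(m-2),\qquad j=0,1,2,\dots.
\end{align*}
They are real, because $m\geq10$. Each is counted with its multiplicity as a root, times the dimension of the space of spherical harmonics of degree $j$.

We use the following results of Lockhart-McOwen \cite{LM}. If $\gamma$ is not an indicial root, then $P:W^2_\gamma\to W^0_{\gamma-2}$ is Fredholm, and its index $i(\gamma)$ does not depend on $\ell\in(1,\infty)$. For two such weights $\gamma'<\gamma$, the difference $i(\gamma')-i(\gamma)$ is the number of roots in $(\gamma',\gamma)$. Since $P$ is formally self-adjoint, duality gives $i(2-m-\gamma)=-i(\gamma)$.

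The two roots with $j=0$ lie in $(2-m,0)$. The roots with $j=1$ are $-1$ and $3-m$, each counted $m$ times. For $j\geq2$ the right side of the equation is at least $4>\sigma(\sigma+m-2)$, so these roots lie outside $[2-m-\sigma,\sigma]$. Hence $-2i(\sigma)=2+2m$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thmA} (2)}]
We allow the singular point to move. Use normal coordinates $x$ at $p$, and let $\xi$ be a cut-off function in this chart that equals $1$ near $p$. For small $q\in\mathbb R^m$ define a diffeomorphism of $M$ by
\begin{align*}
\Phi_q(x)=x+\xi(x)\left(q+(A_q-I)x\right),\qquad A_q=(\eta_{ij}(q))^{-1/2}.
\end{align*}
Then $\Phi_0=\mathrm{id}$, and $d\Phi_q$ is an isometry at $p$. Define $L_q$ and $S_q$ by
\begin{align*}
L_q(v\circ\Phi_q)=(Lv)\circ\Phi_q,\qquad S_q(v\circ\Phi_q)=S(v)\circ\Phi_q.
\end{align*}
The second-order coefficients of $L_q-L$ are $O(|q|d)$, and the first-order coefficients are $O(|q|)$. Hence $S_q(u)=g+O(|q|d)$, and the $q$-derivatives of $S_q(u)$ are $O(d)$.

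\emph{Step 1: the nonlinear map.} Let $\mathcal X=\mathbb R\oplus W^2_\sigma$ and $\mathcal Z=\mathbb R\oplus W^0_\sigma$, where $\mathbb R$ stands for the constant functions. The space $\mathcal X$ is a Banach algebra that acts on $\mathcal Z$ by multiplication. Also $C^1(M)\subset\mathcal Z$, since $\sigma<1$. For $v\in\mathcal X$, $\nu\in\mathbb R$ and $\tilde g\in C^2(M)$ set
\begin{align*}
F(v,q,\nu;\tilde g)&=S_q(u+v)-\tilde g\circ\Phi_q-\nu\\
&=e^{-v}\left(S_q(u)-e^{-u}L_qv\right)-\tilde g\circ\Phi_q-\nu.
\end{align*}
The second line shows that $F$ is a $C^1$ map into $\mathcal Z$, and $F(0,0,0;g)=0$. Differentiating $S_q(u\circ\Phi_q)=g\circ\Phi_q$ in $q$, we see that the derivative of $F$ in $(v,q,\nu)$ at this point is
\begin{align*}
T(v,X,\nu)=e^{-u}\cL_u(v-\Xi u)-\nu.
\end{align*}
Here $\Xi=\frac{d}{dt}\big|_{t=0}\Phi_{tX}$ is a smooth vector field with $\Xi(p)=X$.

\emph{Step 2: $T$ is invertible.} By Lemma \ref{index}, $T$ is Fredholm of index
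\[-(m+1)+(m+2)-1=0.\]
Suppose that $T(v,X,\nu)=0$. We may assume that $\nu\geq0$. The function $\zeta=v-\Xi u$ satisfies $\cL_u\zeta=\nu e^u\geq0$, so it is smooth away from $p$. Moreover
\begin{align*}
\zeta=\frac{2X\cdot x}{|x|^2}+O(1)\qquad\text{near }p.
\end{align*}
By Lemma \ref{recog} (1), $\zeta\geq0$. This forces $X=0$, and then $v(p)\geq0$. The constant component of $T(v,0,\nu)$ is $-g(p)v(p)-\nu$, and $g(p)>0$. Hence $\nu=0$. Applying Lemma \ref{recog} (1) to $\pm v$ now gives $v=0$. So $T$ is injective, and therefore invertible.

\emph{Step 3: conclusion.} By the implicit function theorem, for each smooth $\tilde g$ that is $C^2$-close to $g$ there is a small $(v,q,\nu)$ with $F(v,q,\nu;\tilde g)=0$. The function $v$ is smooth away from $p$. Put $\tilde V=(\tilde g\circ\Phi_q+\nu)e^{u+v}$. The constant component of the equation $F=0$ says that $e^{-u}\tilde V-g$ vanishes at $p$. Therefore
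\begin{align*}
|\tilde V-ge^u|\leq o(1)\,d^{\sigma-2},\qquad|(L_q-L)\phi|\leq o(1)\,d^{-5},
\end{align*}
where $o(1)\to0$ as $\tilde g\to g$ in $C^2$. By Lemma \ref{model},
\begin{align*}
(-L_q-\tilde V)\phi\geq(c-o(1))\,d^{\sigma-6}>0.
\end{align*}
So Lemma \ref{recog} applies to $\tilde g+\nu$, $(u+v)\circ\Phi_q^{-1}$ and $\phi\circ\Phi_q^{-1}$, with $Y=\{\Phi_q(p)\}$. For $\tilde g_0=\tilde g-\max_M\tilde g$ it gives $\tilde g_0+\lambda^*(\tilde g_0)=\tilde g+\nu\notin PC(\omega)$.

The theorem follows with $g_0=g-\max_Mg$, by taking $\tilde g=\tilde g_0+\max_Mg$.
\end{proof}

\section{The formula for the critical parameter}
In this section we prove Theorem \ref{thmC} and Corollary \ref{cor}. A form $Q_a$ that is nonnegative on positive smooth functions is nonnegative, as one sees by replacing $\varphi$ with $\sqrt{\varphi^2+\varepsilon}$. So \eqref{id2} shows that
\begin{align}\label{dual}
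a\in\mathcal A\quad\Longleftrightarrow\quad\int_Mge^a\leq0\ \text{ for all }g\in PC(\omega).
\end{align}

\begin{lemma}\label{adj}
Let $u$ and $\chi>0$ be smooth, and suppose that $\cL_u^*\chi=h\geq0$. Then $a=u+\log\chi$ belongs to $\mathcal A$, and $\int_MS(u)e^a=-\int_Mh$.
\end{lemma}
\begin{proof}
Since $\cL_u1=-S(u)e^u$, identity \eqref{id1} gives $S(v)e^u\leq-\cL_ue^{u-v}$ for every smooth $v$, with equality for $v=u$. Multiply by $\chi$ and integrate. We get $\int_MS(v)e^a\leq-\int_Mhe^{u-v}\leq0$, with equality in the first step for $v=u$. Now use \eqref{dual}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thmC}}]
By \eqref{dual}, the infimum in \eqref{formula} is at least $\lambda^*$.

Suppose first that $u^*$ is smooth. Take $\kappa,\phi,\chi$ for $\cL_{u^*}$ as in Lemma \ref{KR}. Then
\begin{align*}
S(u^*+t\phi)=g_*+t\kappa e^{-u^*}\phi+O(t^2).
\end{align*}
If $\kappa\neq0$, this is strictly larger than $g_*$ for some small $t$. By Lemma \ref{super}, that contradicts the definition of $\lambda^*$. So $\kappa=0$, and Lemma \ref{adj} gives $a\in\mathcal A$ with $\int_Mg_*e^a=0$. Thus \eqref{formula} holds and the infimum is attained.

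Suppose next that $u^*$ is unbounded. For $0<\lambda<\lambda^*$ let $\zeta_\lambda>0$ solve $\cL_{u_\lambda}\zeta_\lambda=e^{u_\lambda}$. By \eqref{id1}, $\cL_{u_\lambda}(1-e^{u_\lambda-u_0}+\lambda\zeta_\lambda)\geq0$. Hence $e^{u_\lambda-u_0}\leq1+\lambda\zeta_\lambda$, and $\max_M\zeta_\lambda\to\infty$ as $\lambda\uparrow\lambda^*$.

Choose a smooth $h>0$ with $\int_Mh=1$ and $\int_Mh\zeta_\lambda\geq\frac12\max_M\zeta_\lambda$. Let $\chi>0$ solve $\cL_{u_\lambda}^*\chi=h$, and put $a=u_\lambda+\log\chi$. By Lemma \ref{adj}, $a\in\mathcal A$ and $\int_Mg_\lambda e^a=-1$. Also $\int_Me^a=\int_M\chi\cL_{u_\lambda}\zeta_\lambda=\int_Mh\zeta_\lambda$. Therefore
\begin{align*}
\frac{-\int_Mg_0e^a}{\int_Me^a}\leq\lambda+\frac2{\max_M\zeta_\lambda}\longrightarrow\lambda^*.
\end{align*}
This proves \eqref{formula} in this case too.

Finally, suppose that the infimum is attained at $a$, so that $\int_Mg_*e^a=0$. The functions $\varphi_\lambda=e^{(a-u_\lambda)/2}$ are bounded in $W^{1,2}$, and they decrease to $\varphi_*=e^{(a-u^*)/2}\not\equiv0$. By \eqref{id2}, $Q_a(\varphi_\lambda)=-\int_Mg_\lambda e^a\to0$. By lower semicontinuity, $\varphi_*$ minimizes the nonnegative form $Q_a$, so $-4\Delta\varphi_*=(s-La)\varphi_*$. Thus $\varphi_*$ is smooth, and it is positive by the strong maximum principle. Hence $u^*$ is smooth.
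\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
Let $g$ be nonconstant, and write $g=g_0+\lambda$ with $\lambda=\max_Mg$. By Lemma \ref{minimal} and Theorem \ref{thmA} (1), $g\in PC(\omega)$ if and only if $\lambda\leq\lambda^*$. By \eqref{formula}, this is the stated integral condition. A constant belongs to $PC(\omega)$ if and only if it is negative. This agrees with the stated condition, because $f\in\mathcal A$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACS} D. Angella, S. Calamai, C. Spotti, \emph{On the Chern-Yamabe problem}, Math. Res. Lett. 24 (2017), 645--677.
\bibitem{BCMR} H. Brezis, T. Cazenave, Y. Martel, A. Ramiandrisoa, \emph{Blow up for $u_t-\Delta u=g(u)$ revisited}, Adv. Differential Equations 1 (1996), 73--90.
\bibitem{BV} H. Brezis, J. L. V\'azquez, \emph{Blow-up solutions of some nonlinear elliptic problems}, Rev. Mat. Univ. Complut. Madrid 10 (1997), 443--469.
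\bibitem{CG} C. Cowan, N. Ghoussoub, \emph{Regularity of the extremal solution in a MEMS model with advection}, arXiv:0810.1266.
\bibitem{CR} M. G. Crandall, P. H. Rabinowitz, \emph{Some continuation and variational methods for positive solutions of nonlinear elliptic eigenvalue problems}, Arch. Rational Mech. Anal. 58 (1975), 207--218.
\bibitem{DD} J. D\'avila, L. Dupaigne, \emph{Perturbing singular solutions of the Gelfand problem}, Commun. Contemp. Math. 9 (2007), 639--680.
\bibitem{DL} W. Ding, J. Liu, \emph{A note on the problem of prescribing Gaussian curvature on surfaces}, Trans. Amer. Math. Soc. 347 (1995), 1059--1066.
\bibitem{FF} A. Figalli, F. Franceschini, \emph{Stable semilinear elliptic equations: $\varepsilon$-regularity \`a la Brezis and dimensional bounds for the singular set}, arXiv:2606.21546.
\bibitem{Fus} E. Fusi, \emph{The prescribed Chern scalar curvature problem}, arXiv:2105.10220.
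\bibitem{Gau1} P. Gauduchon, \emph{Le th\'eor\`eme de l'excentricit\'e nulle}, C. R. Acad. Sci. Paris 285 (1977), 387--390.
\bibitem{Gau2} P. Gauduchon, \emph{La $1$-forme de torsion d'une vari\'et\'e hermitienne compacte}, Math. Ann. 267 (1984), 495--518.
\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.
\bibitem{KW} J. L. Kazdan, F. W. Warner, \emph{Curvature functions for compact $2$-manifolds}, Ann. of Math. 99 (1974), 14--47.
\bibitem{LM} R. B. Lockhart, R. C. McOwen, \emph{Elliptic differential operators on noncompact manifolds}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 12 (1985), 409--447.
\bibitem{Mar} Y. Martel, \emph{Uniqueness of weak extremal solutions of nonlinear elliptic problems}, Houston J. Math. 23 (1997), 161--168.
\bibitem{Wan} K. Wang, \emph{Partial regularity of stable solutions to the Emden equation}, Calc. Var. Partial Differential Equations 44 (2012), 601--610; erratum, 47 (2013), 433--435.
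\bibitem{Yu1} W. Yu, \emph{Prescribed Chern scalar curvatures on compact Hermitian manifolds with negative Gauduchon degree}, arXiv:2208.08691.
\bibitem{Yu2} W. Yu, \emph{Prescribed Chern scalar curvature on compact Hermitian manifolds with negative Gauduchon degree II}, arXiv:2610.15326. (A shorter version, treating only the flow, is titled \emph{A note on the Chern-Yamabe flow on compact Hermitian manifolds with negative Gauduchon degree}.)
\end{thebibliography}

\end{document}
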